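\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ty}[1]{\ensuremath{\mathtt{#1}}}

\begin{document}
\title{Unfolding Orthogonal Polyhedra of Any Genus\\ with Constant Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a constant amount of grid refinement suffices to unfold any orthogonal polyhedron, regardless of its genus. All cuts lie in the coordinate planes through the vertices and in at most $721$ further planes between each two consecutive such planes. This confirms a conjecture of Damian, Demaine and Flatland. The best published bound was linear in the number of vertices and held only up to genus $2$. The proof routes a thin strip over the surface and keeps it monotone by choosing on which side it passes certain vertices of total angle $3\pi$.
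\end{abstract}

\section{Introduction}
\label{sec:intro}

To \emph{unfold} a polyhedron is to cut its surface open and lay it in the plane in one piece, with no two parts overlapping. Convex polyhedra can always be unfolded when cuts may cross faces~\cite[Sec.~24.1.1]{DO07}. If cuts must follow edges, some non-convex polyhedra cannot be unfolded~\cite{BDE03}. This happens even for \emph{orthogonal} polyhedra, those whose edges are parallel to the coordinate axes~\cite{BDD98}.

For orthogonal polyhedra there is a standard way to measure how many extra cuts are used. The \emph{grid planes} are the axis-perpendicular planes through the vertices. An unfolding has \emph{refinement} $k$ if its cuts lie in the grid planes and in at most $k$ further planes between each two consecutive parallel grid planes~\cite{DDF14,DDF13}. Each face of the grid is then divided into at most $(k+1)\times(k+1)$ rectangles.

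Earlier results are of three kinds. The first achieves constant refinement for special shapes, among them orthotubes and orthostacks~\cite{BDD98}, Manhattan towers~\cite{DFO08}, orthogrids~\cite{DDF13}, polycube trees~\cite{DF21}, and polycubes with orthogonally convex layers~\cite{DM24}.

The second covers all orthogonal polyhedra of genus zero, with a refinement that grows with the number of vertices. The bound was exponential in~\cite{DFO07}, quadratic in~\cite{DDF14}, and linear in the work of Chang and Yen~\cite{CY15}. Damian, Demaine and Flatland~\cite{DDF14} conjectured that a constant is enough.

The third deals with handles. Damian, Demaine, Flatland and O'Rourke~\cite{DDFO17} extended the linear bound to genus at most $2$, and theirs is the result that we improve. For larger genus, the published algorithms apply to restricted classes~\cite{LPW14,HCY19}.

Here we remove both the bound on the genus and the dependence on the number of vertices: every orthogonal polyhedron has an unfolding with refinement $721$ (Theorem~\ref{thm:main}). As in~\cite{DDF13}, we use the freedom to choose where the extra planes go, and in general they are not equally spaced. For polycubes they can be equally spaced (Corollary~\ref{cor:polycube}).

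\subsection{Notation and Definitions}

Throughout, $P$ is an orthogonal polyhedron whose surface $S$ is a connected $2$-manifold. We view $S$ from outside, call the $z$-direction vertical, and \emph{measure angles in units of a right angle}. As usual, parts of an unfolding may touch along their boundaries.

Halfway between each two consecutive parallel vertical grid planes, insert a \emph{midplane}. The grid planes and midplanes are the \emph{base planes}. The vertical base planes divide the faces of $P$ into rectangles called \emph{cells}. Horizontal cells are \emph{tiles} and vertical cells are \emph{panels}. We do not slice horizontally at this stage, so the top and bottom sides of a panel are sides of tiles. A side shared by two tiles is treated as a panel of height zero, though not as a cell. Thus a panel joins each side of a tile to a side of another tile.

A \emph{post} is a connected component of the intersection of $S$ with a vertical line in which two base planes meet. It is a segment or a point. Each of the four corners of a tile, regarded as an angle, is a \emph{wedge}, and its apex is a \emph{node}. From now on, an \emph{edge} is a side of a tile or the part of a post between consecutive nodes. The surface around a node consists of right-angled \emph{quadrants}. A node may lie in the interior of a vertical side of a panel, which then contains two of its quadrants.

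A cell is in \emph{standard position} if it lies in the plane, outer side up, with any $x$-parallel sides running east--west and any $y$-parallel sides running north--south. This position is unique up to translations and half-turns. The \emph{diagonal} of the cell joins its southwest and northeast corners. The two wedges at the ends of the diagonal of a tile are \emph{ports}, and the other two are \emph{blanks}.

To walk \emph{around} a post is to follow the boundary of a thin neighborhood of it in $S$. If the post is a segment, this walk goes around its top \emph{end}, down one \emph{side}, around its bottom end, and up the other side. Nodes other than the two ends are \emph{inner}.

\begin{proposition}
\label{prop:post}
Ports and blanks alternate around every post. If the post is a segment, each end has one, two or three wedges. An inner node has $j\in\{1,2\}$ wedges and total angle $4+j$, and it does not lie in a midplane.
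\end{proposition}

\begin{proof}
Consecutive wedges belong to two tiles joined by a panel. Lay the three side by side in standard position. The two wedges are then mirror images across the panel, so exactly one is a port.

The base planes through the post bound four quarters of space. A node $v$ has a wedge in a quarter exactly when, in that quarter, $P$ is present just above $v$ or just below $v$, but not both. Wedges in neighboring quarters face the same way, since otherwise four faces would share an edge. So if $v$ has three or more wedges, all face the same way. The four quarters are then all full or all empty on one side of $v$, and $v$ is an end. With four wedges this holds on both sides, and the post is a point. In a midplane the quarters agree in pairs, so two wedges already force $v$ to be an end. Finally, at an inner node the panels contribute an angle of $2$ on each side.
\end{proof}

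In particular, at most six edges meet at a node. An inner node is \emph{two-sided} if it has one wedge on each side, and \emph{one-sided} otherwise. Reading its ports and blanks downward, a one-sided node has type \ty{p}, \ty{b}, \ty{pb} or \ty{bp}.

\section{Overview of Thin-Strip Unfolding}
\label{sec:overview}

The algorithms of~\cite{DFO07,DDF14,CY15,DDFO17} share one plan, which we also follow. They find a thin strip on $S$ that unfolds monotonically, and they attach the rest of the surface above and below it. The strip spirals, two strands at a time, around the bands cut from $S$ by $y$-perpendicular planes. In~\cite{CY15,DDFO17} the bands are organized in a tree. Each leaf sends its strands to the root, which accounts for the linear refinement. On a surface of genus $g$, up to $g$ leaves may offer no face on which the strip can turn back. The two ends of the strip can serve two such leaves, which accounts for the bound $g\le2$.

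This section states what we need from the strip and shows how to complete it to an unfolding. Our strip is monotone only up to small sideways steps. Such steps, and the idea of gaining a quarter turn by going around a vertex, appear in the ``forced turns'' of~\cite{DDF13}.

\subsection{Routes}

A \emph{route} is a simple curve on $S$ that closely follows a walk made of edges and diagonals, and that avoids the nodes. It may cross the edge or diagonal that it is following. Between consecutive steps of the walk, it makes a \emph{pass} through a small disk around their common node. The \emph{sweep} $\alpha$ of the pass is the angle through which it winds around the node, where each diagonal is counted as bisecting its quadrant. The \emph{turn} of the pass is $\alpha-2$ if the node is on its left, and $2-\alpha$ if the node is on its right.

Given a \emph{heading} for the first step, we obtain the headings of later steps by adding turns. When a route along edges is developed in the plane, headings $0$, $1$ and $-1$ mean east, north and south.

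The ends of its diagonal divide the boundary of a cell into two \emph{halves}. A route along edges \emph{lines} the cell if each half is followed by a subpath that runs inside the cell, with no other part of the route between this subpath and the center of the cell.

\subsection{From a Route to an Unfolding}

\begin{lemma}
\label{lem:thicken}
Let $\gamma$ be a closed route that follows edges only and makes at most $N$ passes at each node, all of sweep $1$, $2$ or $3$. Suppose that $\gamma$ can be opened, just after one of its passes, into a route that lines every cell and has all its headings in $\{-1,0,1\}$. Let $\varepsilon>0$ be such that consecutive parallel base planes are more than $4N\varepsilon$ apart. Then $P$ has an unfolding whose cuts lie in the base planes and in the planes at distances $\varepsilon,2\varepsilon,\dots,2N\varepsilon$ from them.
\end{lemma}

\begin{proof}
Call the rectangles into which these planes divide $S$ \emph{pixels}, and let $\eta=N\varepsilon$. Partition $S$ into regions of three kinds. In each quadrant at each node take an $\eta\times\eta$ \emph{corner square}. Along each edge, between the corner squares at its ends, take the \emph{margin} of points within distance $\eta$ of the edge. It is $2N$ pixels wide and more than $2N$ pixels long. The rest of each cell is its \emph{core}.

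We first redraw the passes as disjoint paths of pixels. Since $\gamma$ is simple, two passes that sweep a common quadrant are nested, and the sweep of the one nearer to the node contains the sweep of the other. Give a pass \emph{depth} $j$ if exactly $j-1$ passes separate it from the node. In each quadrant that it sweeps, a pass of depth $j$ uses the pixel $(j,j)$ of the corner square, counted from the node. From this pixel it sends out one straight arm for each ray $r$ bounding the quadrant. If the sweep continues across $r$, the arm runs perpendicularly to $r$ and ends on it. If the sweep stops at $r$, the arm runs parallel to $r$, away from the node, and ends at the margin. Arms of depths $j<j'$ could meet only if the first sweep stopped at a ray that the second crossed, and nesting excludes this.

At most $2N$ paths enter a margin, and at both ends they appear in the order in which $\gamma$ runs along the edge. Connect their ends, giving each path its own transverse row of pixels in which to move sideways. The paths that move left do so first, starting with the leftmost. Then the others move, starting with the rightmost. The paths remain disjoint.

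Next we distribute the unused pixels. Since every cell is lined, every margin contains a path. In each margin and each swept corner square, add the unused pixels one at a time to an adjacent path of the same region. An unswept quadrant lies at an end of the diagonal of its cell, so it is bounded by two edges. Attach its corner square to an adjacent piece of the margin on its counterclockwise side. The pass that continues this piece sweeps counterclockwise from that edge, so the added square comes immediately clockwise of its sweep. Each pass therefore gains at most one square, and its pixels lie in at most four consecutive quadrants. Finally, a subpath that lines a cell follows two perpendicular sides, one of them with heading $0$. Attach the core to the subpath along that side.

Now develop the pieces in order. The walk becomes a path $\Pi$ in the plane that never goes west and never reverses direction, and whose edges are longer than $2\eta$. Center a square of side $2\eta$ at each vertex of $\Pi$, and join consecutive squares by rectangles of width $2\eta$. These squares and rectangles have disjoint interiors. The pixels of each pass land without overlap in the corresponding square, and those of each margin piece land in the corresponding rectangle.

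A core lands above or below an eastward stretch of $\Pi$, at distance $\eta$ from it, and its east--west range stops $\eta$ short of both ends of the stretch. So it overlaps no square or rectangle. If the ranges of two cores overlap, their stretches share an edge of $\Pi$, and the cores lie on opposite sides of that edge. The layout is thus connected and free of overlap. Keep a spanning tree of its pixel attachments and cut everything else.
\end{proof}

\section{Unfolding Orthogonal Polyhedra of Any Genus}
\label{sec:main}

It remains to find a route as in Lemma~\ref{lem:thicken} with $N$ bounded by a constant. We first weaken the condition on headings to a local one.

Let each step of a route carry a \emph{label}, which is $\frac12$ for a diagonal and either $0$ or $1$ for an edge. Different steps along the same edge may have different labels. A pass is \emph{regular} if its turn equals the label after it minus the label before it.

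We also allow a route, provisionally, to go through a node of total angle $6$. Pushing it off the node to one side or the other gives sweeps $\alpha$ and $6-\alpha$, and hence two turns that differ by $2$. The pass is a \emph{toggle} if these turns are one more and one less than the turn of a regular pass. A route is \emph{admissible} if each of its passes is regular or a toggle. This does not depend on the direction of travel. Disjoint routes have at most one toggle at each node.

Along regular passes, headings differ from labels by a constant. A toggle changes this constant by $1$, with a sign that we may choose. By alternating the signs we will keep all headings between $-1$ and $1$. So we may assemble admissible pieces in any order, and choose the signs at the end.

We cut $S$ into annuli in Section~\ref{sec:belts}. In Sections~\ref{sec:trees} and~\ref{sec:post} we build admissible routes near the cuts, with exactly two loose ends at each boundary of each annulus. Section~\ref{sec:join} joins them into one closed route.

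\subsection{Belts}
\label{sec:belts}

Let $\Gamma$ be the union of all posts and all diagonals of tiles. Cutting $S$ along $\Gamma$ halves each tile, and each half remains attached to two panels. The pieces are therefore cyclic chains of triangles and panels. They are annuli, which we call \emph{belts}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[gray!25] (0,0)--(1,0)--(1,1)--cycle;
\fill[gray!25] (2.6,0)--(2.6,1)--(3.6,1)--cycle;
\fill[gray!25] (2.6,1.8)--(3.6,1.8)--(3.6,2.8)--cycle;
\fill[gray!25] (4.8,1.8)--(4.8,2.8)--(5.8,2.8)--cycle;
\draw (0,0)--(1,0)--(1,1) (2.6,0)--(2.6,1)--(3.6,1)
      (2.6,1.8)--(3.6,1.8)--(3.6,2.8) (4.8,1.8)--(4.8,2.8)--(5.8,2.8);
\draw[ultra thick] (0,0)--(1,1)--(2.6,1)--(2.6,1.8)--(3.6,2.8)--(4.8,2.8);
\draw[ultra thick] (1,0)--(2.6,0)--(3.6,1)--(3.6,1.8)--(4.8,1.8)--(5.8,2.8);
\draw[dashed] (1,0)--(2.6,1)--(3.6,1.8)--(4.8,2.8);
\draw[fill=white] (1,0) circle (2pt) (2.6,1) circle (2pt)
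      (3.6,1.8) circle (2pt) (4.8,2.8) circle (2pt);
\end{tikzpicture}
\caption{Part of a belt in standard position. Half-tiles are shaded, rims are thick, the axis is dashed, and blanks are circled.}
\label{fig:belt}
\end{figure}

Develop a belt with its cells in standard position, as in Figure~\ref{fig:belt}. The southeast half of a tile is followed by a panel to its east, then by the northwest half of a tile, then by a panel to the north, and the pattern repeats. The two boundary curves of a belt are its \emph{rims}. We direct each rim so that its belt is on the left. A rim alternates between diagonals of tiles and \emph{sectors}. A sector goes around a post from one port, past one blank, to the next port.

The diagonals of the panels of a belt form a closed curve, its \emph{axis}. A panel of height zero counts here as its own diagonal, and is followed as an edge. The axis visits the blanks of the two rims alternately.

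Traversed in the same direction around the belt, the rims and the axis develop into paths that go only east, northeast and north. Label their steps $0$, $\frac12$ and $1$ accordingly. Since turns inside a belt can be read from its development, we obtain the following.

\begin{lemma}
\label{lem:belt}
Suppose that a route inside a belt follows the rims and the axis, changes between them only at blanks, and always advances in the same direction around the belt. Then all its passes are regular.\qed
\end{lemma}

\subsection{The Spiral Trees}
\label{sec:trees}

A \emph{spiral} of a rim is a curve that follows the rim in its direction while drifting slowly into the belt. It makes two full circuits and then stops at a blank before completing a third. We treat each connected component $C$ of $\Gamma$ separately.

If $C$ has only one rim, draw an arc across the midpoint of one of its diagonals, and extend both ends of the arc as spirals. The two spirals run side by side and stop at the same blank. This arc is all that we need for $C$.

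If $C$ has several rims, then some diagonal has different rims on its two sides. Otherwise consecutive sectors at every post would belong to the same rim, and the connected set $C$ would have just one. Start a spiral for each of these two rims at the midpoint of this diagonal, so that together they form one arc. Then process the posts of $C$ one at a time. Begin at an end of this diagonal, and always continue with a post joined by a diagonal to a processed post. Processing a post will give a spiral to every rim that passes it. So the next post always has a port $q_0$ whose diagonal has spirals on both sides.

Let $q_0,q_1,\dots,q_k=q_0$ be the ports of this post, numbered so that a sector $s_i$ runs from $q_{i-1}$ to $q_i$. Call $s_i$ \emph{new} if its rim has no spiral yet and contains none of $s_1,\dots,s_{i-1}$. Otherwise call it \emph{old}. Both $s_1$ and $s_k$ are old. For each new $s_i$, start the spiral of its rim at $q_i$.

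A \emph{run} is a sequence $s_a,\dots,s_b$ with $a<b$, in which $s_a$ is old, $s_{a+1},\dots,s_b$ are new, and $s_{b+1}$ is old. The wedges strictly between $q_{a-1}$ and $q_b$ are \emph{inside} the run. The run is \emph{plain} if all wedges inside it lie at one-sided nodes. Take the runs in order of increasing $a$, and attach the new spirals as follows.
\begin{itemize}
\item As long as the runs are plain, join the starting points $q_{a+1},\dots,q_b$ to one point of the spiral in sector $s_a$, on its first circuit. This forms a \emph{minor star}, with ports $q_{a-1},\dots,q_b$.
\item At the first run that is not plain, join the starting points $q_i$ of \emph{all} new sectors with $i>a$ to such a point in $s_a$, and stop. This forms the \emph{major star}. Its ports, the \emph{major ports}, are $q_{a-1}$, $q_a$ and these $q_i$.
\end{itemize}
The first circuit of a spiral is the one nearest to the post, and the stars use disjoint intervals of sectors. So the stars can be drawn without crossings in a thin neighborhood of the post. Each spiral is attached once, to an earlier spiral. After all posts have been processed, we therefore have an embedded tree with one leaf for each rim of $C$.

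Replace this tree by the boundary of a thin neighborhood of it, cut open at the leaves. We call the resulting arcs, and their subarcs, \emph{strands}. Whether $C$ has one rim or several, its strands have the following property.
\begin{quote}
$(*)$ There are exactly two loose ends at each rim of $C$. Joining these two ends at every rim would produce a single closed curve.
\end{quote}

Away from the stars, all passes are regular by Lemma~\ref{lem:belt}. At a star, the strands connect cyclically consecutive ports of the star. For a minor star all of these follow sectors, except for the \emph{return strand} between $q_{a-1}$ and $q_b$. We still have to position the return strands and the strands of the major star relative to the nodes.

\subsection{Routing Along a Post}
\label{sec:post}

\begin{lemma}
\label{lem:post}
The strands in a thin neighborhood of a post can be drawn as disjoint admissible routes with the same ends. At most $18$ of them follow any edge of the post.
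\end{lemma}

The proof occupies this subsection. We may assume that the post has a star. It then has at least three ports, so it is a segment. Call its sides $1$ and $2$.

Strands that follow sectors stay where they are. The wedges inside a plain run all lie on one side, which is the \emph{home} of its return strand. The other side is its \emph{far} side. We draw the major star as two \emph{tracks}, one with each side as its home, extending from the highest major port to the lowest. At each major port on its home side, a track is interrupted: one strand \emph{leaves} through the port and the next \emph{arrives} through it. The tracks are closed up at the top and bottom as described below, so that cyclically consecutive major ports are connected.

Across an edge of the post, the strands that are present come in the order
\[
\text{sector strands, return strand, track}\ \big|\ \text{track, return strand, sector strands},
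\]
with home $1$ before the bar and home $2$ after it. This agrees with their nesting in Section~\ref{sec:trees}. On each side there are at most six sector strands from spirals and one from a minor star. This gives the bound $18$.

We must choose the labels, and place each node among the strands. A strand may cross the post in the middle of an edge, so different nodes can be placed independently. Prescriptions at one node are \emph{compatible}, that is, can be met together, if in the above order the strands passing on side $1$ come first, then at most one toggle, and then the strands passing on side $2$. A regular pass through a port counts as a pass on the side around which it goes. A strand leaving and a strand arriving through the same port do not constrain each other, except that they cannot both toggle.

\subsubsection{Charges}

If there is a major star, let $s_a,\dots,s_b$ be the run that gave rise to it. The \emph{pivot} is the first wedge inside this run that is not at a one-sided node. Let $v$ be its node. Turning the picture upside down if necessary, we may assume that either $v$ is the bottom end, or $v$ is two-sided and $q_{a-1}$ lies above it. We treat the nodes above $v$ from the top down. The nodes below $v$ are treated by the same rules with the picture upside down, and $v$ is treated last. If there is no major star, we treat all nodes from the top down.

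No return strand goes past $v$. The only port that a return strand can share with the major star is $q_{a-1}$. If this port is at a one-sided node, then the run extends downward from it, so the return strand comes from above and leaves there.

Consider a strand descending along an edge, with home $\sigma$. Its \emph{charge} is its label if a descent along side $\sigma$ has the post on the left, and is $1$ minus its label otherwise. The strand is \emph{charged} if its charge is $1$. Strands with equal labels and different homes have opposite charges. Passing $j$ wedges on one side takes a sweep of $2+j$, and going between the post and a port past $j$ blanks takes a sweep of $\frac32+j$. Hence the following passes are regular.
\begin{itemize}
\item[(R1)] Passing $j$ wedges on the home side, with the charge rising by $j$.
\item[(R2)] Passing $j$ wedges on the far side, with the charge falling by $j$.
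\item[(R3)] Leaving through a port on the home side, after $j$ blanks of the same node, with charge $1-j$.
\item[(R4)] Arriving through a port on the home side, passing $j$ blanks of the same node, and descending with charge $j$.
\end{itemize}
A node with two wedges has total angle $6$. The following passes are toggles, because going around the home side turns toward the post by exactly $1$ too much.
\begin{itemize}
\item[(T1)] Passing a two-sided node with unchanged charge.
\item[(T2)] Leaving at a \ty{bp} node with charge $1$.
\item[(T3)] Arriving at a \ty{pb} node with charge $0$.
\end{itemize}
A pass between two ports of a two-sided node is also a toggle, since both of its sweeps are $3$. By (R1), (R2) and (T1), a strand can pass a two-sided node from either charge to either charge.

The \emph{target} of a return strand is its lower port. The target of a track is the first major port met by walking down its home side and on around the post. A strand is \emph{due} on an edge if every wedge met on this walk before the target lies at a \ty{pb} node. If a strand is due, the next wedge on its home side is a port, so the previous one is a blank. It stays due until it leaves. A strand that is not due can become due only by passing a two-sided node, or a \ty{b} node of its home side.

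We maintain three invariants on every edge.
\begin{itemize}
\item[(I1)] Every due strand is charged. A return strand is charged only if it is due.
\item[(I2)] If both tracks are charged, then at least one is due.
\item[(I3)] If the previous wedge on the home side of a track is a major port, then that track is uncharged.
\end{itemize}

\subsubsection{Nodes Other Than the Pivot}

At a node that is not one-sided, a return strand can only arrive or leave. It arrives uncharged by (R4), and is then not due. It is due just before it leaves, so it leaves by (R3). These passes are on the home side and outside the tracks, so they are compatible with every choice below.

\paragraph{One-sided nodes.} Let the node $u$ have its wedges on side $\sigma$. Strands with the other home pass on their home side with unchanged charge. Strands with home $\sigma$ behave as follows.
\begin{itemize}
\item A strand that continues past $u$ does so on its far side with unchanged charge, unless it is uncharged above $u$ and due below $u$. In that case $u$ has type \ty{b}, and the strand passes on its home side and becomes charged.
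\item A strand that leaves uses (R3) or (T2). One of these applies, because the strand is due unless $u$ has type \ty{bp}.
\item A strand that arrives is given charge $1$ if it is due, and charge $0$ otherwise. It can be due only if $u$ has type \ty{pb}, so (R4) or (T3) applies.
\end{itemize}
The invariants persist, since a strand acquires a charge only when it is due.

We check compatibility between a return strand and the track with home $\sigma$. Suppose that the track continues past $u$ on its home side. Then $u$ has type \ty{b} and the track is due below it. No major port lies inside a plain run, so a return strand passing $u$ reaches its target no later than the track does. This return strand is therefore due below $u$ and not above it, and it too passes on the home side. If instead the track continues on its far side, it allows any behavior of the return strands, and only an arriving return strand can toggle. Finally, if $u$ has a major port, then a return strand with home $\sigma$ can only leave there, and it does so regularly by (I1). At most one of (T2) and (T3) is then used, according to the type of $u$.

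\paragraph{Two-sided nodes.} Suppose that the tracks reach a two-sided node $u$ from above. A track whose home wedge at $u$ is a major port is due. It leaves by (R3) and is restarted uncharged by (R4). If this applies to just one track, the other passes $u$ and takes charge $1$ if it is due below $u$, and charge $0$ otherwise.

If neither wedge is a major port, then neither track is due above $u$. By (I2), one of them is uncharged. This one passes on its home side and becomes charged. The other takes charge $1$ if it is due below $u$, and charge $0$ otherwise.

In every case one track stays on its home side, so the choices are compatible. The invariants hold below $u$.

\paragraph{Starting the tracks.} At the highest node $u$ with a major port, the rules for the tracks are replaced by the following.
\begin{enumerate}
\item If $u$ has two major ports, then it is two-sided, or it is the top end with wedges \ty{pbp}. Connect the two ports by a toggle in the first case, and along their sector in the second. Start each track uncharged at the port on its side.
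\item If $u$ is the top end and has only one port, start the tracks along the two sectors at this port. A track is then charged exactly when the previous wedge is a blank, which gives (I1) and (I3). If both are charged and neither is due, let the second track instead accompany the first around $u$ with the same label. It is then uncharged.
\item Otherwise there is one major port, on some side $\sigma$. (If $u$ is the top end, its wedges are \ty{pbp}, and $\sigma$ is the side next to this port.) Both tracks arrive through the port on side $\sigma$, with the label given by (R4), so exactly one is charged. Unless $u$ has type \ty{pb}, the uncharged one has home $\sigma$ and is not due. If $u$ has type \ty{pb}, the uncharged one has the other home. Should it be due, we give it the opposite label by the toggle (T3).
\end{enumerate}
These choices are compatible and establish the invariants.

\subsubsection{The Pivot}

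The major star has at least three ports, and a node has at most two. Together with our choice of orientation, this shows that some major port lies above $v$. So both tracks reach $v$ from above. Because the pivot is inside the run, it is either a blank between two major ports, or a major port whose two neighboring ports are major.

Suppose that $v$ is two-sided and that some major port lies below it. Then two tracks also reach $v$ from below. On a side where $v$ has a major port, the tracks from above and below are due, and both leave regularly. If the pivot is a blank, then the two tracks on its side are uncharged by (I3), each for its own direction of travel. They join regularly to form the strand along that sector. In either case all passes on the side of the pivot are on their home side. On the other side, if there is no major port, we join the two tracks by (R1), (R2) or (T1), whatever their labels.

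Suppose that $v$ is two-sided and that no major port lies below it. Then the pivot is a port. The next port is major, so it must be the other wedge of $v$. Both tracks are due and leave regularly, and we connect the two ports along the sector between them.

Finally, suppose that $v$ is the bottom end. Up to symmetry there are five possibilities for its wedges, and all ports among them are major.
\begin{itemize}
\item \ty{p} or \ty{pbp}. Both tracks are due and leave by (R3). In the second case we connect the two ports along their sector.
\item \ty{b}. Both tracks are uncharged by (I3), and they join to form the strand along the sector of this blank.
\item \ty{bp}. Both ports of the sector containing the blank are major. So the track on the side of the blank is uncharged by (I3), while the other track is due. Both leave by (R3).
\item \ty{bpb}. Neither track is due, so at least one is uncharged by (I2). An uncharged track leaves by (R3). If the other is charged, then the two have the same label, and they leave side by side.
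\end{itemize}
This completes the proof of Lemma~\ref{lem:post}.\qed

\subsection{Joining the Strands}
\label{sec:join}

The next proof uses Kotzig's argument for Euler tours with forbidden transitions~\cite{Kot68}. It is the step that takes care of the handles.

\begin{lemma}
\label{lem:join}
The strands of all components of $\Gamma$ can be joined into one closed admissible route, by adding strands that follow each part of each axis between two and five times.
\end{lemma}

\begin{proof}
In each belt, two strands end at a blank $A$ of one rim, and two end at a blank $B$ of the other. The rims are directed oppositely around the belt. We can therefore continue from $A$ along the axis to $B$, and then backward along the spiral of the second rim, without ever reversing direction. The new passes are regular by Lemma~\ref{lem:belt}.

Both ways of matching the ends at $A$ to the ends at $B$ can be realized by disjoint strands of this kind. In the first, each strand makes one full circuit of the axis and then goes on to $B$. For the second, pass to the universal cover of the belt, where the ends on each rim form a sequence, and advance the final end of every strand by one place. This exchanges the matching, and one of the two strands makes one more circuit. In either case each part of the axis is followed between two and five times.

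Choose the matchings so as to minimize the number of closed curves. If the two strands in some belt lay on different curves, changing the matching there would merge those curves. So all four ends in each belt lie on one curve. By $(*)$, all strands of a component of $\Gamma$ then lie on one curve, and this curve is the same for two components that border a common belt. Since $S$ is connected, there is only one curve.
\end{proof}

\subsection{Completing the Unfolding}
\label{sec:complete}

Let $\gamma$ be the route of Lemma~\ref{lem:join}. Open it just after a regular pass, and let the first heading equal the first label. Traverse $\gamma$ and push each toggle off its node. At the first, third, fifth, \dots\ toggle, choose the side whose turn is one less than regular. At the others, choose the side whose turn is one more. No node has two toggles, so the route stays simple. Each heading is now its label or its label minus $1$. Thus edges have headings in $\{-1,0,1\}$ and diagonals have headings $\pm\frac12$.

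It remains to remove the diagonals. At least two strands follow the diagonal of each cell. Divide them into two nonempty groups of consecutive strands, and push each group, inside the cell, toward the half of the boundary on its side. The route stays simple, and the innermost strands of the two groups line the cell. Label the new steps $0$ or $1$ according to the standard position of the cell.

Before this change, a sweep was at least $\frac32$ if it involved one diagonal and at least $2$ if it involved two. Each diagonal changes it by $\frac12$, so all sweeps remain positive. A diagonal of heading $h$ is replaced by edges of headings $h\pm\frac12$, which lie in $\{-1,0,1\}$. Regular passes remain regular, and the new passes are regular. All of these have turns in $\{-1,0,1\}$, and so do the former toggles of type (T1).

Every other toggle involves the diagonal of a tile, and there we choose the groups with more care. A tile has only one corner outside the midplanes. By Proposition~\ref{prop:post}, there is thus at most one toggle at the ends of the strands along its diagonal. The strand concerned is not outermost on either side, because the outermost strands lie beyond the first circuits of the spirals and meet no star. So we can put it in either group. The two halves of the boundary of the tile meet the node of the toggle in perpendicular edges, one of which gives the strand heading $0$. We choose that half. The pass then has heading $0$ on one side, so its turn also lies in $\{-1,0,1\}$.

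All sweeps are now $1$, $2$ or $3$, and the route satisfies the hypotheses of Lemma~\ref{lem:thicken}.

\subsection{Level of Refinement}

Before the diagonals are removed, at most $12$ strands follow the diagonal of a tile, at most $5$ follow any part of an axis, and at most $18$ follow an edge of a post. Afterward, an edge of a post has gained strands only from its two panels, so it carries at most $18+5+5=28$. A side of a tile carries at most $12+12+5=29$, the worst case being a panel of height zero. At most six edges meet at a node, and each pass accounts for two ends of steps along them. We may therefore take $N=90$.

Lemma~\ref{lem:thicken} then adds $4N=360$ planes between consecutive parallel base planes. Counting the midplanes, there are $721$ extra planes between consecutive vertical grid planes, and $360$ between consecutive horizontal ones. We have proved the following.

\begin{theorem}
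\label{thm:main}
Every orthogonal polyhedron, of any genus, can be unfolded into one piece without overlap using refinement at most $721$. In particular, each grid face is divided into at most $722\times722$ rectangles.
\end{theorem}

The construction is unaffected if more planes are declared to be grid planes. For a polycube, declare all integer coordinate planes to be grid planes and take $\varepsilon=1/722$. Then $360\varepsilon<\frac12$, and every plane used lies at a multiple of $\varepsilon$.

\begin{corollary}
\label{cor:polycube}
Every polycube whose surface is a connected $2$-manifold has an edge unfolding once each of its unit squares is divided into $722\times722$ equal squares.
\end{corollary}

\section{Conclusion}

Neither the genus nor the number of vertices of an orthogonal polyhedron forces the refinement to grow. We have not tried to make the constant small.

Two stronger statements are not proved here. The first is that constant refinement suffices with equally spaced planes for all orthogonal polyhedra. Lemma~\ref{lem:thicken} needs the strip to be thin compared with every gap between base planes, and equal spacing does not provide this when the gaps differ greatly. The second is that no refinement is needed at all. This remains open even for polycubes~\cite{DM24}, and it would require a method that does not send several strands through one grid face.

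\end{document}
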